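# Non-Leighton complexes with a single two-cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Is one 2-cell enough to break Leighton's theorem on common finite coverings? We show that it is. There are two finite two-complexes, each with one vertex and one 2-cell, that have isomorphic universal coverings but no homeomorphic finite coverings. Their common fundamental group is a residually finite one-relator group. This answers three questions of Dergacheva and Klyachko.

## 0. Introduction

**Leighton's theorem** [Lei82]. *Two finite graphs covered by the same graph are also covered by the same finite graph.*

In dimension two, this fails. Two finite connected CW-complexes form a *non-Leighton pair* if they have a common covering (mapping cells onto cells), but no finite one. Smaller and smaller examples have been found:

- Wise's complexes have six 2-cells each [Wis96], [Wis07];
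- those of Janzen and Wise have four [JaW09];
- those of Dergacheva and Klyachko have two [DK23], [DK24a];
- the pair extracted in [DK24b] from Forester's work [For24] has two and four 2-cells, and its first member is homeomorphic to the one-2-cell complex of the presentation $\langle c,d\mid d^{-1}c^2d=c^4\rangle$. As noted there, this one-2-cell complex itself belongs to no non-Leighton pair.

On the other hand, a member of a non-Leighton pair cannot have a virtually free fundamental group ([BrS22], see also [DK24a]). These papers leave three questions open.

1. Can both members of a non-Leighton pair, or at least one of them, have a single 2-cell [DK23], [DK24a], [DK24b]?
2. Can both fundamental groups be one-relator [DK24b]?
3. Can both fundamental groups be residually finite [DK24a]?

One example answers all three.

**Main theorem** (a simplified version). *There exist arbitrarily many finite two-complexes, each with one vertex and one 2-cell, any two of which form a non-Leighton pair. They are homotopy equivalent to each other, and their fundamental group is residually finite.*

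(The full statement concludes the paper.) This fundamental group maps onto $\mathbb Z$, so the complexes have connected coverings of all finite degrees. Together with Leighton's theorem, this settles the problem of counting 2-cells:

> *a non-Leighton pair of complexes of dimension at most two, with exactly $m$ and $n$ two-cells, exists if and only if $m\geqslant1$ and $n\geqslant1$.*

From [DK23] and [DK24a] we borrow the idea of a sign twist that can be undone in an infinite covering but in no finite one. There, one 2-cell restricts the finite quotients and the other carries the twist. Here one cell does both jobs. We construct a relator with a dihedral symmetry group of order twelve whose group contains a strictly ascending HNN-extension. Then we insert into it freely trivial subwords, which transmit the twist from cell to cell.

Thus our attaching paths, like that of the dunce hat, have backtracks, and the proof depends on them. Whether there is an example with cyclically reduced relators is not decided here. We make no attempt to minimise the number of edges.

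The only nonclassical fact we use, and only for residual finiteness, is the Borisov–Sapir theorem [BoS05]: *an ascending HNN-extension of a finitely generated free group is residually finite.* Standard facts on free groups and HNN-extensions can be found in [LS77]. We write $[x,y]=xyx^{-1}y^{-1}$ and $\mathbb Z_2=\mathbb Z/2\mathbb Z$. Elements of $S_3$ are multiplied from right to left.

## 1. Algebraic lemmata

Put
$$
W=\langle s_1,s_2,s_3\mid s_1^2=s_2^2=s_3^2=1\rangle,\qquad V=W\rtimes S_3,\quad\text{where }\pi s_i\pi^{-1}=s_{\pi(i)}.
$$
The elements of even length in $W$ form a free group $F$ of rank two. It is generated by $a=s_1s_2$, $b=s_2s_3$, $c=s_3s_1$, with $abc=1$. The quotient
$$
D=V/F=\langle\iota\rangle\times S_3,
$$
where $\iota$ is the common image of the $s_i$, is dihedral of order twelve. It is generated by the images of the involutions
$$
\alpha=(12)\qquad\text{and}\qquad\beta=s_1s_2s_3\cdot(13).
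$$
Put
$$
w_0=(\beta\alpha)^6=(s_1s_2s_3\,s_2s_3s_1\,s_3s_1s_2)^2=ab^{-1}c^2a^{-1}b^2c^{-1}a\in[F,F].
$$
For any $g\in F$, the involutions $\alpha$ and $g\beta g^{-1}$ generate $V$ modulo $F$ and invert the element $w=(g\beta g^{-1}\alpha)^6$. Therefore
$$
\text{the $V$-conjugates of $w$ are the $F$-conjugates of $w^{\pm1}$.}\tag{1}
$$
Finally, let $N=[F,F]F^7$. This subgroup is normal in $V$, has index 49 in $F$, and is free of rank 50.

**Asymmetry lemma.** *There exist an epimorphism $\varphi\colon N\to\mathbb Z$ vanishing on all conjugates of $w_0$ and an element $\mu\in N$ such that*
$$
|\varphi(v\mu v^{-1})|<\varphi(\mu)\quad\text{for all }v\in V\setminus N.
$$

**Proof.** Let $\Phi$ be the space of homomorphisms $N\to\mathbb Q$ vanishing on all conjugates of $w_0$. The finite group $V/N$ acts on $\Phi$. We first show that no nonidentity element acts as $\pm1$.

Let $\omega=e^{2\pi i/7}$. Represent $F$ by affine maps of $\mathbb C$, sending $a$ to $z\mapsto\omega z$ and $b$ to $z\mapsto\omega^2z+1$. Write the image of $f$ as $z\mapsto\chi(f)z+\kappa(f)$. Then $\kappa(ff')=\kappa(f)+\chi(f)\kappa(f')$, and
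$$
\chi(c)=\omega^4,\qquad\kappa(b^{-1})=\kappa(c)=-\omega^5,\qquad\kappa(c^{-1})=\omega.
$$
Hence
$$
\kappa(w_0)=-\omega^6-\omega^4-\omega+\omega^6+\omega+\omega^4=0.
$$
Since $\chi(N)=1$, the restriction $\kappa|_N$ is a homomorphism, and $\kappa(fnf^{-1})=\chi(f)\kappa(n)$ for $f\in F$, $n\in N$. It is nonzero, because the images of $a$ and $b$ do not commute. By (1), it lies in $\Phi\otimes\mathbb C$. So any element of $F$ acting trivially on $\Phi$ lies in $\ker\chi$.

Suppose that $v\in V$ acts on $\Phi$ as $\pm1$. The restrictions of homomorphisms $F\to\mathbb Q$ form a plane in $\Phi$. On this plane, $F$ acts trivially, $\iota$ acts as $-1$, and $S_3$ acts by its irreducible two-dimensional representation. Thus the image of $v$ in $D$ is $\iota$ or $1$.

- In the first case, $vav^{-1}\equiv a^{-1}\pmod N$. As $v$ acts by a scalar, $a^2$ acts trivially, contrary to $\chi(a^2)\ne1$.
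- In the second case, $v$ acts trivially, and so does $\alpha v\alpha$. Let $v\equiv a^ib^j\pmod N$. Since $\alpha a\alpha=a^{-1}$ and $\alpha b\alpha=ab$, we get $i+2j\equiv-i+3j\equiv0\pmod7$. Hence $v\in N$.

A rational vector space is not a finite union of proper subspaces. So some $\varphi\in\Phi$ is sent to $\pm\varphi$ by no element of $V\setminus N$. Rescale it so that $\varphi(N)=\mathbb Z$. Take a $V$-invariant positive definite inner product on $(N/[N,N])\otimes\mathbb Q$, and let $\mu\in N$ represent a positive multiple of the vector dual to $\varphi$. For $v\notin N$, the vectors representing $v\mu v^{-1}$ and $\mu$ have equal lengths and are not proportional. The Cauchy–Schwarz inequality gives the assertion. ∎

The next proof recognises an ascending HNN-extension by the extreme letters of the rewritten relators, as in Brown's criterion [Bro87]. The symbol $\langle\!\langle w\rangle\!\rangle$ denotes the normal closure in $V$ or, equivalently by (1), in $F$.

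**Ascent lemma.** *There exists $g\in N$ such that $w=(g\beta g^{-1}\alpha)^6$ is nontrivial and*
$$
N/\langle\!\langle w\rangle\!\rangle=\langle U,t\mid tut^{-1}=\theta(u),\ u\in U\rangle,
$$
*where $U$ is a finitely generated free group and $\theta$ is an injective endomorphism whose image lies in the kernel of an epimorphism $\varepsilon\colon U\to\mathbb Z_2$.*

**Proof.** Take $\varphi$ and $\mu$ from the asymmetry lemma. Choose a basis $t,z_1,\dots,z_{49}$ of $N$ with $\varphi(t)=1$ and $\varphi(z_j)=0$. Then the elements $z_{j,n}=t^nz_jt^{-n}$ form a basis of $\ker\varphi$.

Fix an integer $l$ exceeding $|\varphi(p)|$ for all prefixes $p$ of the words $\mu^{\pm1}$ in the basis of $N$. Let $L$ be a large integer, and put $M=L\varphi(\mu)+l$. Call an element *low* if it belongs to the subgroup generated by the $z_{j,n}$ with $|n|<M$. An element of $\ker\varphi$ is certainly low if it is represented by a word in $t,z_j$ all of whose prefixes $p$ satisfy $|\varphi(p)|<M$.

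In particular, the elements $u_\pm=\mu^{\pm L}t^{\mp L\varphi(\mu)}$ are low. Put
$$
g_j=[\mu^Lt^l,\,z_j]\,[\mu^{-L}t^{-l},\,z_j^2]
=u_+z_{j,M}u_+^{-1}z_{j,0}^{-1}\cdot u_-z_{j,-M}^2u_-^{-1}z_{j,0}^{-2}.
$$
Fix $v\in V\setminus N$. The element $vg_jv^{-1}$ lies in $[N,N]\subseteq\ker\varphi$. To write it as a word, substitute fixed words for $v\mu v^{-1}$, $vtv^{-1}$, $vz_jv^{-1}$ in the two commutators. Each prefix $p$ of the result satisfies
$$
|\varphi(p)|\leqslant L\,|\varphi(v\mu v^{-1})|+\mathrm{const}\leqslant L(\varphi(\mu)-1)+\mathrm{const},
$$
where the constant does not depend on $L$. So $vg_jv^{-1}$ is low for all sufficiently large $L$.

Let $f_1,\dots,f_{49}$ represent the cosets of $N$ in $F$, and put
$$
g=\prod_{m=1}^{49}f_m^{-1}g_mf_m.
$$
If $\gamma_i$ denotes the product of the first $i$ factors of $\beta\alpha\beta\alpha\cdots$, then
$$
w=\Bigl(\prod_{i=0}^{11}\gamma_i\,g^{(-1)^i}\gamma_i^{-1}\Bigr)w_0.
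$$
Thus $f_jwf_j^{-1}$ is the product of the conjugates of $g_m^{\pm1}$ by the elements $f_j\gamma_if_m^{-1}$, one for each pair $(i,m)$, and of the element $f_jw_0f_j^{-1}\in\ker\varphi$. Neither this last element nor the conjugators depend on $L$.

The images of $\gamma_0,\dots,\gamma_{11}$ in $D$ are distinct. So $f_j\gamma_if_m^{-1}$ lies in $N$ only for $i=0$ and $m=j$, when it equals $1$. Consequently, for large $L$, all factors except $g_j$ are low, and
$$
f_jwf_j^{-1}=A_j\,z_{j,M}\,B_j\,z_{j,-M}^2\,C_j\quad\text{with low }A_j,B_j,C_j.
$$
In particular, $w\ne1$. By (1), these 49 elements generate $\langle\!\langle w\rangle\!\rangle$ as a normal subgroup of $N$. We obtain the required presentation, in which $U$ is free on the $z_{j,n}$ with $-M\leqslant n<M$, and
$$
\theta(z_{j,n})=z_{j,n+1}\quad(n<M-1),\qquad
\theta(z_{j,M-1})=A_j^{-1}C_j^{-1}z_{j,-M}^{-2}B_j^{-1}.
$$
The image of $\theta(U)$ in $U/[U,U]$ is generated by the low letters and the squares of the $z_{j,-M}$, so it has finite index. Hence $\theta(U)$ has the same rank as $U$, and $\theta$ is injective, because finitely generated free groups are Hopfian. Finally, let $\varepsilon$ be the exponent sum of $z_{1,-M}$ modulo two. ∎

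Fix this $w$, and put $H=W/\langle\!\langle w\rangle\!\rangle$ and $P=F/\langle\!\langle w\rangle\!\rangle$, so that $U\subset P\subset H$. A well-known argument (cf. [Kud22]) shows that
$$
\text{each finite-index subgroup of $P$ contains an element $u\in U$ with $\varepsilon(u)=1$.}\tag{2}
$$
Indeed, we may assume that this subgroup $Q$ is normal. The images of $U$ and of $tUt^{-1}\subseteq U$ in $P/Q$ have the same order, so they coincide. Thus $U=(U\cap Q)\,\theta(U)$, and $\varepsilon$ cannot vanish on $U\cap Q$.

Now take letters $x_1,x_2,x_3,y$, and put $y_i=x_iyx_i^{-1}$. Let $R$ be the image of $w$ under the homomorphism from $F$ given by $s_is_j\mapsto y_iy_j^{-1}$, and let
$$
G=\langle x_1,x_2,x_3,y\mid R\rangle.
$$
This homomorphism induces a homomorphism $P\to G$.

**Residual-finiteness lemma.** *The group $G$ is residually finite.*

**Proof.** The group $P$ is residually finite by the ascent lemma and the Borisov–Sapir theorem. Free products preserve residual finiteness, so
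$$
G_0=\langle y_1,y_2,y_3\mid R\rangle=P*\langle y_1\rangle
$$
is residually finite too. By (1), permutations of the $y_i$ define automorphisms of $G_0$. Each $\langle y_i\rangle$ is therefore a retract of $G_0$, and hence is closed in the profinite topology. With $r_i=x_ix_1^{-1}$, we have
$$
G=\langle G_0,r_2,r_3\mid r_2y_1r_2^{-1}=y_2,\ r_3y_1r_3^{-1}=y_3\rangle*\langle x_1\rangle.
$$

Write a nontrivial element of this HNN-extension in reduced form. By Britton's lemma, its nontriviality follows from finitely many conditions of the form $g\ne1$ or $g\notin\langle y_i\rangle$, with $g\in G_0$. These conditions persist modulo some normal finite-index subgroup of $G_0$, which can be chosen $S_3$-invariant. In the quotient, the $y_i$ have equal orders. So our element has a nontrivial image in the corresponding HNN-extension of a finite group. That extension is virtually free, and hence residually finite. ∎

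Let $D$ act on the letters and their inverses by
$$
\pi(x_i)=x_{\pi(i)},\quad\pi(y)=y\quad(\pi\in S_3),\qquad\iota(x_i)=x_i,\quad\iota(y)=y^{-1}.
$$

We encode $U$ and $\varepsilon$ by a finite labelled graph $\Sigma$. Start with the Schreier graph of $U$ in $H$. Its vertices are the cosets $p\in U\backslash H$, and an *edge of type $i$* joins $p$ to $ps_i$. Since $U\subset P$, every vertex is even or odd according to the lengths of its elements, and every edge joins vertices of opposite parity.

Choose coset representatives $\bar p$, with $1$ representing $U$. Give each edge the *weight*
$$
\delta=\varepsilon\bigl(\bar p\,s_i\,\overline{ps_i}^{\,-1}\bigr),
$$
which does not depend on the direction. A closed path at the vertex $U$ that spells $u\in U$ has total weight $\varepsilon(u)$. The formula
$$
(p,\lambda)s_i=(ps_i,\lambda+\delta)
$$
defines a right action of $H$ on $(U\backslash H)\times\mathbb Z_2$, namely the action on the cosets of $\ker\varepsilon$.

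Take a finite connected subgraph containing closed paths at $U$ that spell generators of $U$. The graph $\Sigma$ is obtained from this subgraph by dividing each edge of type $i$ into three labelled edges:
$$
p\xrightarrow{\ x_i\ }m\xrightarrow{\ y\ }m'\xleftarrow{\ x_i\ }ps_i\qquad(p\text{ even}).
$$
The middle edge inherits the weight, and the outer ones get weight zero. We call $p$ and $ps_i$ *old* vertices, and $m$ and $m'$ *new* ones. An edge $e$ of $\Sigma$ goes from $e_-$ to $e_+$ and has label $\ell_e$ and weight $\delta(e)$.

For each $i$, fix a transposition $\tau_i\in S_3$ that *moves* $i$. Put $\sigma_e=\iota$ for outer edges, and $\sigma_e=\tau_i$ for middle edges of type $i$. In both cases,
$$
\sigma_e(\ell_e)=\ell_e.
$$
For a vertex $v$, let $D_v$ be the subgroup of $D$ generated by the $\sigma_e$ of the edges at $v$. Thus $D_v=\langle\iota\rangle$ for old vertices, and $D_v=\langle\iota\rangle\times\langle\tau_i\rangle$ for new ones. The vertex set of $\Sigma$ is denoted by $\Sigma^0$.

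**No-colouring lemma.** *If $\Omega$ is a nonempty finite right $G$-set, then there is no function $h\colon\Omega\times\Sigma^0\to\mathbb Z_2$ such that*
$$
h(o\,\ell_e,\,e_+)=h(o,e_-)+\delta(e)\quad\text{for all $o\in\Omega$ and all edges $e$.}
$$

**Proof.** By (2), some $u\in U$ with $\varepsilon(u)=1$ acts trivially on $\Omega$. It gives a closed path in $\Sigma$ of weight one whose label acts trivially. Summing the equations along this path, we get $0=1$. ∎

**Colouring lemma.** *There is a function $h\colon G\times\Sigma^0\times D\to\mathbb Z_2$ such that $h(g,v,d)$ depends on $d$ only through the coset $dD_v$, and*
$$
h\bigl(g\cdot d(\ell_e),\,e_+,\,d\bigr)=h(g,e_-,d)+\delta(e)\quad\text{for all $g\in G$, $d\in D$ and all edges $e$.}
$$

**Proof.** Let $Y$ be the finite set of triples $(v,\lambda,dD_v)$, where $v\in\Sigma^0$, $\lambda\in\mathbb Z_2$, $d\in D$. It suffices to embed $Y$ in a right $G$-set $\Omega$ so that, for all $e$, $\lambda$, $d$,
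$$
(e_-,\lambda,dD_{e_-})\cdot d(\ell_e)=(e_+,\lambda+\delta(e),dD_{e_+}).\tag{3}
$$
Indeed, each equation of the lemma prescribes the difference of two unknowns $h(g,v,dD_v)$. Such a system is solvable unless some cycle of equations has total weight one. By (3), this cycle would give a word that equals $1$ in $G$ but sends a point $(v,0,dD_v)$ to $(v,1,dD_v)$.

Consider the countably infinite $H$-set
$$
\Omega=\bigl((U\backslash H)\times\mathbb Z_2\times S_3\bigr)\sqcup H.
$$
The action on the second part is by right multiplication. On the first part, it is given by
$$
(p,\lambda,\pi)\,s_{\pi(i)}=\bigl((p,\lambda)s_i,\ \pi\bigr).
$$
This is an action of $H$, since permutations of the $s_i$ define automorphisms of $H$. Each $s_j$ changes parity, and so has no fixed points in $\Omega$.

For old $p$ and $\pi\in S_3$, identify $(p,\lambda,\pi D_p)\in Y$ with $(p,\lambda,\pi)\in\Omega$. Identify the triples with new vertices with arbitrary distinct points of the second part. We now see what (3) requires of each letter.

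- For a middle edge from $m$ to $m'$, we have $\iota\in D_m=D_{m'}$. So (3) says that $y$ interchanges $(m,\lambda,dD_m)$ and $(m',\lambda+\delta(e),dD_{m'})$. Extend this to an involution $y$ of $\Omega$ without fixed points.
- For outer edges, (3) says that $x_j$ sends $(p,\lambda,\pi)$ to $(m,\lambda,\pi D_m)$. Here $m$ is the neighbour of $p$ on the edge of type $i=\pi^{-1}(j)$, provided that this edge belongs to our finite subgraph. This partial map is injective: $m$ determines $p$ and $i$, and only one of the two permutations $\pi,\pi\tau_i$ in $\pi D_m$ sends $i$ to $j$.

The domain of the partial map $x_j$ is finite and $s_j$-invariant, and $o\,s_jx_j=o\,x_jy$ for every point $o$ of it. The complement of the domain consists of countably many 2-cycles of $s_j$, and the complement of the image consists of countably many 2-cycles of $y$. Matching these cycles, we extend $x_j$ to a permutation of $\Omega$ such that $x_jyx_j^{-1}$ acts as $s_j$. Then $R$ acts as $w$, that is, trivially. So $\Omega$ is a $G$-set satisfying (3). ∎

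## 2. Proof of the main theorem

We first show that the relator of $G$ is symmetric. The group $V$ acts on the Cayley tree of $W$. Divide each edge of type $i$ of this tree into three, and label it by $x_iyx_i^{-1}$, reading from the even end to the odd one. An element of $V$ then changes labels according to its image in $D$.

The infinite dihedral group $\langle\alpha,g\beta g^{-1}\rangle$, with $g$ from the ascent lemma, acts faithfully on the axis of $w$, and both generators act as reflections. Its quotient by $\langle w\rangle$ is $D$. The quotient of the axis by $\langle w\rangle$ is the boundary of a polygon $\Pi_0$, labelled by a conjugate of $R$. Thus $D$ acts faithfully on $\Pi_0$ by six rotations and six reflections, and
$$
\operatorname{label}(d\cdot s)=d(\operatorname{label}(s))\quad\text{for each oriented side $s$ and each $d\in D$.}\tag{4}
$$
Since $\alpha$ preserves parity in the tree, it fixes a vertex of $\Pi_0$. Call the six vertices in the orbit of this vertex *poles*. Fix also a vertex $p_0$ between an $x$-side and a $y$-side. By (4), its stabiliser is trivial.

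Let $k\geqslant1$, and take $k$ disjoint copies of $\Sigma$. From now on, $e$ and $v$ range over the edges and vertices of all these copies. For $1\leqslant i\leqslant k$, let $\delta_i$ equal $\delta$ on the $i$th copy and zero on the others. Put $\delta_0=0$.

Define the *parity* homomorphism $D\to\mathbb Z_2$ by declaring $\iota$ and the transpositions odd. All the $\sigma_e$ are odd. Let $D_v^+$ be the subgroup of even elements of the abelian group $D_v$.

The alphabet $X$ consists of $x_1,x_2,x_3,y$ and the following new letters, which are permuted by $D$:

- a letter $q$ fixed by $D$;
- for each edge $e$, the twelve letters $d(t_e)$, $d\in D$, where $t_e$ has trivial stabiliser;
- for each vertex $v$, the letters $d(u_v)$, where $u_v$ has stabiliser $D_v^+$.

The parity of $d$ is determined by the letter $d(u_v)$; we call it the *colour* of this letter.

For $0\leqslant i\leqslant k$, consider the words
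$$
E_{e,i}=t_e\,u\,u^{-1}\,\ell_e\,u'\,u'^{-1}\,\ell_e^{-1}\,t_e^{-1},
\qquad\text{where }u=u_{e_-},\quad u'=\sigma_e^{\delta_i(e)}(u_{e_+}),
$$
and put $E_i=\prod_eE_{e,i}^2$, with the edges in a fixed order. *No cancellations are performed.*

Insert new sides into the boundary of $\Pi_0$ as follows:

- at each of the twelve vertices $d\cdot p_0$, an arc labelled by $d(E_i)$ if $d$ is a rotation, and by $d(E_i)^{-1}$ if $d$ is a reflection;
- at each pole, an arc labelled by $(qq^{-1})^n$. The number $n$ is the same for all $i$, and is so large that $q$ occurs more often than any other letter.

The resulting polygon $\Pi$ and the action of $D$ on it do not depend on $i$. Denote its boundary label by $R_i$. Property (4) holds for each $R_i$; at the poles, this is because the word $(qq^{-1})^n$ coincides with its formal inverse. Every letter of $X$ occurs in $R_i$ at least three times, counting inverses.

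Let $K_i$ be the standard complex of the presentation $\langle X\mid R_i\rangle$. It consists of one vertex, a loop for each letter, and the 2-cell $\Pi$. The insertions are freely trivial, so the complexes $K_i$ are homotopy equivalent. Their fundamental group is the free product of $G$ and a free group, and is therefore residually finite.

> $(*)$ *For each $i$, the complexes $K_0$ and $K_i$ have a common covering.*

Take $h$ from the colouring lemma on the $i$th copy of $\Sigma$, and extend it by zero to the other copies. It then satisfies the conditions of that lemma with $\delta_i$ in place of $\delta$.

Consider the following graph with vertex set $G\times D$, in which each edge has two labels. The table describes the edges leaving a vertex $(g,f)$.

| First label | End vertex | Second label |
|---|---|---|
| $\ell\in\{x_1,x_2,x_3,y\}$ | $(g\ell,\ f)$ | $f(\ell)$ |
| $q$ | $(g,\ f)$ | $q$ |
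| $d(t_e)$ | $\bigl(g,\ fd\sigma_e^{h(g,e_-,d)}d^{-1}\bigr)$ | $fd(t_e)$ |
| $d(u_v)$ | $(g,\ f)$ | $fd\sigma^{h(g,v,d)}(u_v)$ |

In the last row, $\sigma$ is any odd element of $D_v$. This row is well defined, since $D_v$ is abelian and $h(g,v,d)$ is constant on $dD_v$. We call $G\times\{f\}$ the *layer* $f$.

Each first label defines a permutation of the vertices. So the first labelling is a covering of the bouquet of circles indexed by $X$. The second labelling is such a covering too:

- within a layer, the letters $x_j^{\pm1},y^{\pm1},q^{\pm1}$ are just renamed by $f$;
- at a vertex, the two letters $d(u_v)$ corresponding to a coset $dD_v$ are either interchanged or not, and then renamed by $f$;
- the $t$-edges leaving $(g,f)$ have second labels $fd(t_e)$, and those entering $(g,f)$ have second labels $fd\sigma_e^{h(g,e_-,d)}(t_e)$. The map $d\mapsto d\sigma_e^{h(g,e_-,d)}$ permutes $D$, because the exponent is constant on $d\langle\sigma_e\rangle$. So each $t$-letter leaves and enters exactly once.

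The word $R_0$ is freely equal to a conjugate of $R$. Hence the path with first label $R_0$ starting at any vertex is closed. Attaching 2-cells along these paths, we obtain a covering $\widehat K\to K_0$.

Consider a 2-cell of $\widehat K$. All its sides coming from $\Pi_0$ lie in one layer $f$; we call it the layer of the cell. We claim that the second label of its boundary is $f(R_i)$. This is clear on the sides of $\Pi_0$ and on the $q$-sides.

It remains to consider a subpath with first label $d(E_{e,0})$, starting at a vertex $(g,f)$. Put $\lambda=h(g,e_-,d)$. The first edge has second label $fd(t_e)$ and leads to the layer $f'$, where $f'd=fd\sigma_e^\lambda$. The other three edges used by the subpath have second labels
$$
\begin{aligned}
f'd\sigma_e^\lambda(u_{e_-})&=fd(u_{e_-}),\\
f'd(\ell_e)&=fd(\ell_e),\\
f'd\sigma_e^{\lambda+\delta_i(e)}(u_{e_+})&=fd\sigma_e^{\delta_i(e)}(u_{e_+}).
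\end{aligned}
$$
The second line uses $\sigma_e(\ell_e)=\ell_e$, and the third uses the colouring lemma. Thus the subpath has second label $fd(E_{e,i})$, which proves the claim.

By (4), the second labelling extends over this cell if we map it to the 2-cell of $K_i$ by the symmetry $f$ of $\Pi$. Start the attaching path of $K_i$ at a vertex $p$ of $\Pi$ that is not interior to an insertion. For each vertex $(g,f)$, exactly one cell of the layer $f$ has its corner $f^{-1}\cdot p$ at $(g,f)$, while the corresponding corners of cells of other layers lie in those layers. So each lift of the attaching path bounds exactly one cell, and $\widehat K\to K_i$ is a covering. Any component of $\widehat K$ proves $(*)$.

> $(**)$ *For $i<j$, no finite covering of $K_i$ is homeomorphic to a finite covering of $K_j$.*

Each letter occurs in each relator at least three times. So the 1-skeleton of a covering is precisely the set of points having no planar neighbourhood, and its vertices are the branch points of this graph. A homeomorphism therefore maps cells onto cells. It also induces a homeomorphism of the polygons obtained by cutting along the 1-skeleton.

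Thus we may suppose that one finite complex $K$ covers both $K_i$ and $K_j$. Each edge of $K$ has a *first label* coming from $K_i$ and a *second label* coming from $K_j$. Each 2-cell is identified with $\Pi$ in two ways, which differ by a symmetry of $\Pi$.

This symmetry belongs to $D$. Indeed, in either labelling, the $q$-edges are those adjacent to the greatest number of sides of 2-cells. So the symmetry preserves the union of the six $q$-arcs of $\Pi$. At most twelve symmetries do this, and $D$ provides twelve.

The first labelling makes the vertex set $\Omega$ of $K$ a finite $G$-set. Take $o\in\Omega$ and an edge $e$ of the $j$th copy of $\Sigma$, so that $\delta_i(e)=0$ and $\delta_j(e)=\delta(e)$. The boundary of some 2-cell runs through a subword $E_{e,i}$ of the insertion at $p_0$ and arrives at $o$ just after the letter $t_e$. The second label of this subpath is $d(E_{e,j})$ for some $d\in D$. Therefore

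- the edge leaving $o$ with first label $u_{e_-}$ has second label $d(u_{e_-})$;
- the edge leaving $o\,\ell_e$ with first label $u_{e_+}$ has second label $d\sigma_e^{\delta(e)}(u_{e_+})$.

For a vertex $v$ of the $j$th copy, we can thus define $h(o,v)$ as the colour of the second label of the edge leaving $o$ with first label $u_v$. Since $\sigma_e$ is odd,
$$
h(o\,\ell_e,\,e_+)=h(o,e_-)+\delta(e)
$$
for all $o$ and $e$. This contradicts the no-colouring lemma and proves $(**)$.

Together, $(*)$ and $(**)$ give the result.

**Main theorem.** *For every $k\geqslant1$, the standard complexes $K_0,\dots,K_k$ of the presentations $\langle X\mid R_0\rangle,\dots,\langle X\mid R_k\rangle$ have one vertex and one 2-cell each. They are homotopy equivalent, their fundamental group is residually finite, and their universal coverings are isomorphic. For $i\ne j$, no finite covering of $K_i$ is homeomorphic to a finite covering of $K_j$. In particular, any two of these complexes form a non-Leighton pair.*
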